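\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
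\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Lyubeznik tables in a given codimension]{Lyubeznik tables in a given codimension, linear strands and local homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lyubeznik tables of the ideals of a given height $c$ in a given unramified regular local ring. The main new constraint is that the spectral sequence behind the table has no nonzero differential beyond page $c$. We also determine the $\nu$-tables, which record the generic homology of the linear strands, of the graded ideals of a given initial degree. These results replace the two consecutiveness theorems of \`Alvarez Montaner and Yanagawa by necessary and sufficient conditions. Finally, we strengthen their topological invariance theorem: for face rings, the whole spectral sequence at every prime is a local topological invariant, and the ambient ring need not be Gorenstein.
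\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fM,\kk)$ be a regular local ring of dimension $n$, let $I\subsetneq R$ be an ideal of height $c$, and put $d=\dim R/I=n-c$. The \emph{Lyubeznik numbers} are the Bass numbers
$$\lambda_{p,i}(R/I)=\dim_\kk \Ext^p_R(\kk,H^{n-i}_I(R)).$$
If $R$ contains a field, they are finite and depend only on $R/I$ by \cite{HS,Ly93}. In mixed characteristic they were studied in \cite{NW}. We always compute them over the given ring $R$, and we call $R$ \emph{unramified} if it contains a field or its residue characteristic does not lie in $\fM^2$. In this case the numbers form an upper triangular matrix $\Lambda(R/I)=(\lambda_{p,i})_{0\le p\le i\le d}$, the \emph{Lyubeznik table}.

Which matrices arise in this way? The answer for $d\le 2$ is due to Kawasaki \cite{Kaw} and Walther \cite{Wa}. There are restrictions for isolated singularities \cite{GS}, in small dimension \cite{RWZ}, and under Serre's conditions \cite{AYa}. The work closest to ours is that of \`Alvarez Montaner and Yanagawa \cite{AY}, who proved three results:
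\begin{itemize}
\item[i)] A nontrivial superdiagonal of a Lyubeznik table is adjacent to another nontrivial one \cite[Theorem 2.1]{AY}.
\item[ii)] The same holds for the columns of the $\nu$-table of a graded ideal \cite[Theorem 3.7]{AY}.
\item[iii)] For a radical monomial ideal $I_\Delta$ of a Gorenstein normal simplicial semigroup ring, the Lyubeznik numbers are determined by the space $|\Delta|$ and the characteristic \cite[Theorem 5.3]{AY}.
\end{itemize}
Shibata and Yanagawa \cite{SY} have recently extended iii) to face rings of simplicial posets. We improve all three results.

\vskip 2mm

In Section 2 we state our main result, Theorem~\ref{main}. For every unramified regular local ring $R$, the Lyubeznik tables of the ideals of height $c$ in $R$ are exactly the matrices
$$\eps_{d,d}+\sum_{r=2}^{c}\ \sum_{0\le p<i\le d-r+1} m_{p,i,r}\,(\eps_{p,i}+\eps_{p+r,i+r-1}),\qquad m_{p,i,r}\in\bZ_{\ge0},$$
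where the $\eps_{p,i}$ are the matrix units. The bound $r\le c$ comes from a degeneration theorem, Theorem~\ref{degeneration}, valid in every regular local ring. It is related to Faltings' vanishing criterion \cite{Fa}, extended to unramified mixed characteristic in \cite{Ba}. That criterion involves the largest height of a minimal prime and assumes vanishing on the punctured spectrum. Our statement involves the smallest height and assumes nothing about $I$.

\vskip 2mm

Section 3 is devoted to graded ideals. Theorem~\ref{nu} lists all the $\nu$-tables of ideals of initial degree $c$, and realizes each of them by a squarefree monomial ideal. The difficulty is to add tables without raising $c$. In Section 4 we move these ideals into a prescribed regular local ring, whose dimension may be much smaller than the number of variables. This completes the proof of Theorem~\ref{main}.

\vskip 2mm

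Topological invariance is the subject of Section 5. Theorem~\ref{topological} contains iii) and its extension in \cite{SY}. It covers all the pages of the spectral sequence and the Bass numbers at all primes. It needs only a homeomorphism of germs, and it allows ambient rings which are not Gorenstein or have mixed characteristic. The higher pages carry more information than the Lyubeznik table, and with the degeneration theorem they give a sharp lower bound for the number of vertices of a triangulation.

\section{Lyubeznik tables of ideals of a given height}

Fix $d\ge0$. An \emph{elementary table of length $r$} is a matrix
$$\eps_{p,i}+\eps_{p+r,i+r-1}\qquad\text{with } r\ge2,\quad 0\le p<i,\quad i+r-1\le d.$$
These are the pieces from which all Lyubeznik tables are built.

\begin{theorem}\label{main}
Let $R$ be an unramified regular local ring of dimension $n$ and let $0\le d\le n$. For a matrix $\Lambda$ the following are equivalent:
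\begin{itemize}
\item[i)] $\Lambda=\Lambda(R/I)$ for some ideal $I$ with $\dim R/I=d$.
\item[ii)] $\Lambda-\eps_{d,d}$ is a finite, possibly empty, sum of elementary tables of length at most $n-d$.
\end{itemize}
The implication {\rm ii)}$\Rightarrow${\rm i)} holds for every regular local ring.
\end{theorem}

In this section we prove i)$\Rightarrow$ii). As in \cite{Kaw,Wa,AY}, we start from Grothendieck's spectral sequence, which we use in the form
\begin{equation}\label{ss}
E_2^{p,q}=\Ext^p_R(\kk,H^q_I(R))\Longrightarrow \Ext^{p+q}_R(\kk,R).
\end{equation}
Its abutment is $\kk$, in total degree $n$.

\begin{theorem}\label{degeneration}
Let $R$ be any regular local ring and $I\subsetneq R$ an ideal of height $c$. Then the differentials $d_r$ of \eqref{ss} vanish for $r>c$, and the only nonzero term of $E_\infty$ is $E_\infty^{n-c,c}\cong\kk$.
\end{theorem}

We use the existence of balanced big Cohen--Macaulay modules: every noetherian local ring has a module on which every system of parameters is a regular sequence, with nonzero quotient (see \cite{Ho,An} and \cite[Corollary 8.5.3]{BH}). The idea of using such modules to show that a morphism vanishes on a fibre appears, for perfect complexes, in \cite{AIN}. The next lemma is standard.

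\begin{lemma}\label{bigCM}
There is an $R$-module $B$ of flat dimension at most $c$ with $IB=0$ and $\fM B\ne B$.
\end{lemma}

\begin{proof}
Take a prime $\fp\supseteq I$ of height $c$ and a balanced big Cohen--Macaulay module $B$ over $R/\fp$. Its flat dimension $s$ over $R$ is finite. Let $\fq$ be maximal among the primes with $\Tor^R_s(R/\fq,B)\ne0$, and let $h$ be its height. For $x\notin\fq$, both $\Tor_s^R(R/(\fq,x),B)$ and $\Tor_{s+1}^R(R/(\fq,x),B)$ vanish, so $x$ acts bijectively on $\Tor^R_s(R/\fq,B)$. By the self-duality of the Koszul complex,
$$\Ext^{h-s}_{R_\fq}(\kk(\fq),B_\fq)\cong\Tor_s^{R_\fq}(\kk(\fq),B_\fq)\ne0 .$$
In particular $\fq\supseteq\fp$. Now $\fq$ contains $h-c$ members of a system of parameters of $R/\fp$, and these form a weakly regular sequence on $B_\fq$. Hence $h-s\ge h-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degeneration}]
The case $I=0$ is clear, so let $c\ge1$. Put $C=\RG_I(R)$, and write $\tau$ for canonical truncation. We claim that the morphisms
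\begin{equation}\label{ghost}
C\lra\tau_{>c}C\qquad\text{and}\qquad \tau_{>q}C\lra\tau_{>q+c-1}C\quad(q\ge c)
\end{equation}
induce zero on $\Ext_R^*(\kk,-)$.

Let $B$ be as in Lemma~\ref{bigCM}, so that $C\Lot_RB\simeq\RG_I(B)\simeq B$. For $q\ge c$ put $B_q=(\tau_{>q}C)\Lot_RB$. The bound on the flat dimension shows that $B_q$ has no cohomology below degree $q+1-c$. The triangle
$$(\tau_{\le q}C)\Lot_RB\lra B\lra B_q\lra$$
shows that it has none above degree $q-1$. Thus, for each of the morphisms $B\to B_c$ and $B_q\to B_{q+c-1}$, all the cohomology of the source lies in lower degrees than all the cohomology of the target. Such a morphism is zero in the derived category.

So each morphism $g$ in \eqref{ghost} satisfies $g\Lot_RB=0$. The K\"unneth formula over $\kk$ gives
$$\Tor^R_*(\kk,g)\otimes_\kk\Tor^R_*(\kk,B)=\Tor_*^R(\kk,g\Lot_RB)=0.$$
Since $B/\fM B\ne0$, we get $\Tor_*^R(\kk,g)=0$. The claim follows, because $\Ext_R^u(\kk,-)\cong\Tor^R_{n-u}(\kk,-)$.

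The spectral sequence \eqref{ss} comes from the exact couple
$$\cdots\lra D^u(q-1)\stackrel{\alpha}{\lra}D^u(q)\lra E_2^{u-q,q}\stackrel{\delta}{\lra}D^{u+1}(q-1)\lra\cdots,$$
where $D^u(q)=\Ext_R^u(\kk,\tau_{\le q}C)$. This group is zero for $q<c$. By the first half of the claim, $D^n(c)$ maps onto $\Ext^n_R(\kk,C)=\kk$. This gives the assertion on $E_\infty$.

Suppose that $y\in D^u(q)$ is killed by a power of $\alpha$. Then it vanishes in $\Ext_R^u(\kk,C)$, so it comes from $\Ext_R^{u-1}(\kk,\tau_{>q}C)$. By the second half of the claim, $\alpha^{c-1}y=0$.

Finally, let $z\in E_2$ represent a class of $E_r$. Then $d_r[z]$ is the class of any $y$ with $\delta z=\alpha^{r-2}y$. Such a $y$ satisfies $\alpha^{r-1}y=\alpha\delta z=0$, and hence $\alpha^{c-1}y=0$. If $r>c$, it follows that $\delta z=0$, and so $d_r[z]=0$.
\end{proof}

\begin{lemma}\label{triangle}
If $R$ is unramified, then $\lambda_{p,i}(R/I)$ is finite, and it vanishes unless $0\le p\le i\le d$.
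\end{lemma}

\begin{proof}
If $R$ contains a field, see \cite{HS,Ly93}. In mixed characteristic $(0,\ell)$, finiteness is proved in \cite{Ly00b}, and only $p\le i$ needs an argument. We may assume that $R=V[\![x_1,\dots,x_{n-1}]\!]$, where $V$ is a complete discrete valuation ring with uniformizer $\ell$. Put $\bar R=R/\ell R$ and $M=H_I^{n-i}(R)$.

The divided partial derivatives act on $M$. Hence $0:_M\ell$ and $M/\ell M$ are modules over the ring of $\kk$-linear differential operators of $\bar R$. By \cite{Ly00a}, the injective dimension over $\bar R$ of any such module is at most the dimension of its support. The first module is a quotient of $H_I^{n-i-1}(\bar R)$ and the second is a submodule of $H_I^{n-i}(\bar R)$. So their supports have dimension at most $i$ and $i-1$, respectively. The change of rings sequence
$$\Ext^p_{\bar R}(\kk,0:_M\ell)\lra\Ext_R^p(\kk,M)\lra\Ext^{p-1}_{\bar R}(\kk,M/\ell M)$$
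is exact, and its outer terms vanish for $p>i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm i)}$\Rightarrow${\rm ii)}]
Let $m_{p,i,r}$ be the rank of $d_r:E_r^{p,n-i}\to E_r^{p+r,n-i-r+1}$. Counting dimensions page by page and using Theorem~\ref{degeneration}, we obtain
$$\Lambda(R/I)=\eps_{d,d}+\sum_{r=2}^c\sum_{p,i}m_{p,i,r}(\eps_{p,i}+\eps_{p+r,i+r-1}).$$
If $m_{p,i,r}\ne0$, then $p\ge0$ and $p+r\le i+r-1\le d$ by Lemma~\ref{triangle}.
\end{proof}

Theorem~\ref{main} can also be expressed by inequalities. Call two positions of the triangle $0\le p\le i\le d$ \emph{neighbours} if they differ by $\pm(r,r-1)$ with $2\le r\le n-d$.

\begin{corollary}\label{hall}
Let $R$ be as in Theorem~\ref{main}. An upper triangular integer matrix $\eps_{d,d}+(\lambda'_{p,i})$ is the Lyubeznik table of a $d$-dimensional quotient of $R$ if and only if all $\lambda'_{p,i}\ge0$ and
$$\sum_{(p,i)\in U}\lambda'_{p,i}\le\sum_{(p,i)\in N(U)}\lambda'_{p,i}$$
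for every set $U$ of positions. Here $N(U)$ is the set of neighbours of members of $U$.
\end{corollary}

\begin{proof}
Put $\lambda'_{p,i}$ points at the position $(p,i)$ and join points at neighbouring positions. The graph is bipartite, by the parity of $i-p$. Condition ii) says that it has a perfect matching, so Hall's marriage theorem applies.
\end{proof}

Let $\rho'_j$ be the sum of the $j$-th superdiagonal of $(\lambda'_{p,i})$. Taking this superdiagonal as $U$, we get $\rho'_j\le\rho'_{j-1}+\rho'_{j+1}$, which implies \cite[Theorem 2.1]{AY}.

\begin{example}
(1) In height two only the length two is allowed. For instance, the table of \cite[Example 2.2]{AY} is $\eps_{6,6}+(\eps_{0,4}+\eps_{2,5})+(\eps_{3,5}+\eps_{5,6})$.

(2) For $1\le i<d$, the table $\eps_{d,d}+\eps_{0,i}+\eps_{d-i+1,d}$ occurs over $R$ exactly when $n>2d-i$. More generally, a table supported on its first row and last column has $\lambda_{0,i}=0$ for $1\le i\le 2d-n$. For cones over smooth complex varieties this is the range in Barth's theorem.
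\end{example}

\begin{remark}
The implication i)$\Rightarrow$ii) fails for ramified rings, where local cohomology can have an infinite dimensional socle \cite{Ma}. Also, the ideals that we construct are in general not equidimensional. We do not classify the tables of prime or equidimensional ideals of a given height.
\end{remark}

\section{Linear strands of graded ideals of a given initial degree}

Let $T=\kk[x_1,\dots,x_N]$, with field of fractions $\KK$, and let $0\ne J\subsetneq T$ be a graded ideal. Its \emph{initial degree} is the least $c$ with $J_c\neq0$. The $q$-linear strand $\LL^{\st q}_\bullet(J)$ of the minimal free resolution of $J$ has the term $T(-j-q)^{\beta_{j,j+q}(J)}$ in homological degree $j$. Following \cite{AY}, the \emph{$\nu$-table} of $J$ has the entry
$$\nu_{j,j+q}(J)=\dim_\KK H_j(\LL^{\st q}_\bullet(J)\otimes_T\KK)$$
in column $j$ and row $q$. Let $\eta_{j,q}$ be the table with a single entry $1$ in this position.

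\begin{definition}
A \emph{bar} is a triple of integers $(j,a,b)$ with $j\ge0$ and $a<b$. Its \emph{length} is $b-a+1$. It is \emph{$c$-admissible} if $c\le a<b<a+c$. A \emph{barcode} is a finite multiset of bars.
\end{definition}

The terminology is borrowed from persistent homology \cite{ZC}. These barcodes belong to a single ideal, unlike those of \cite{HSW}, which belong to a filtration of a simplicial complex.

\begin{theorem}\label{nu}
Let $c\ge1$. The $\nu$-tables of the graded ideals of initial degree $c$ in polynomial rings over $\kk$ are exactly the tables
\begin{equation}\label{nutable}
\eta_{0,c}+\sum_{(j,a,b)\in\cB}(\eta_{j,a}+\eta_{j+1,b}),
\end{equation}
where $\cB$ is a barcode whose bars are $c$-admissible. Each of them is attained by a squarefree monomial ideal whose generators do not depend on $\kk$.
\end{theorem}

Each bar contributes to two adjacent columns, so this implies \cite[Theorem 3.7]{AY}. The case $c=1$ is \cite[Corollary 3.13]{AY}.

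\subsection{Restriction to a generic line}
For a ring $A$ and a barcode $\cB$, define graded $A[t]$-modules
$$M_j(\cB)=\bigoplus_{(j,a,b)\in\cB}\bigl(A[t]/(t^{b-a})\bigr)(-a-j-1)\qquad(j\ge0).$$
The sum runs over the bars with first entry $j$. The summand of $(j,a,b)$ occupies the degrees $a+j+1,\dots,b+j$.

Write $\xi_i$ for the image of $x_i$ in $\KK$, and make $\KK[t]$ a graded $T$-algebra by $x_i\mapsto\xi_it$.

\begin{lemma}\label{line}
Let $J$ have initial degree $c$. There is a unique barcode $\cB$ with
$$t\cdot\Tor^T_{j+1}(T/J,\KK[t])\cong M_j(\cB)\qquad\text{for all } j\ge0.$$
Its bars are $c$-admissible, and the $\nu$-table of $J$ is \eqref{nutable}.
\end{lemma}

\begin{proof}
Let $F$ be the minimal free resolution of $J$ and put $F'=F\otimes_T\KK[t]$. The differential $\partial$ of $F'$ is divisible by $t$, and
$$(F'/tF',\ t^{-1}\partial)\cong\bigoplus_q\LL^{\st q}_\bullet(J)\otimes_T\KK.$$
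Since $\KK[t]$ is a graded principal ideal domain, $F'$ is a direct sum of free modules of rank one and of complexes
$$\KK[t](-e-r)\stackrel{t^r}{\lra}\KK[t](-e),\qquad r\ge1,$$
placed in homological degrees $j+1$ and $j$. Such a complex contributes nothing to the $\nu$-table if $r=1$. If $r\ge2$, it contributes $\eta_{j,a}+\eta_{j+1,b}$, where $a=e-j\ge c$ and $b=a+r-1$. Let $\cB$ consist of these bars.

Now $J\KK[t]=(t^c)$. Hence $H_j(F')$ is $\Tor_{j+1}^T(T/J,\KK[t])$, with an extra summand $t^c\KK[t]$ when $j=0$, and the Tor modules are killed by $t^c$. So $r\le c$ in every case, and there is exactly one free summand, which contributes $\eta_{0,c}$. Uniqueness follows from the structure theorem for graded $\KK[t]$-modules.
\end{proof}

\subsection{Monomial ideals with a prescribed barcode}
In view of mixed characteristic, from now on $A$ denotes a field or a ring $\bZ_{(\ell)}$ with $\ell$ prime. Let $T=A[x_1,\dots,x_N]$ act on $A[t]$ by sending every variable to $t$. For a graded $T$-module or complex $M$, write $\Tor_s(M)=H_s(M\Lot_TA[t])$. For a monomial ideal $0\ne J\subsetneq T$ of initial degree $c$, put
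$$h_j(J)=\Tor_{j+1}(T/J)\qquad(j\ge0).$$
This module is killed by $t^c$, and
\begin{equation}\label{unreduced}
\Tor_0(J)\cong h_0(J)\oplus t^cA[t],\qquad \Tor_j(J)\cong h_j(J)\quad(j\ge1).
\end{equation}
We say that $J$ \emph{has barcode $\cB$} if $t\,h_j(J)\cong M_j(\cB)$ for all $j\geq 0$ and all $A$.

We will use two facts. First, the Taylor resolution shows that $h_j(J)$ depends only on the degrees of the least common multiples of sets of generators. So it does not change when we adjoin variables or polarize. Second, $A[t]$ is resolved by a Koszul complex on linear forms. Therefore:
\begin{itemize}
\item[$(*)$] If a module $M$ lives in degrees $\ge e$ (resp. $\le e$), then $\Tor_s(M)$ lives in degrees $\ge e+s$ (resp. $\le e+s$).
\end{itemize}

A single bar is supplied by a cyclic polytope. The resolution that we need is well known; see \cite{TH}.

\begin{lemma}\label{onebar}
Let $(j,a,b)$ be a bar of length $r\le a$. There is a squarefree monomial ideal $G$, generated in degree $a$, whose barcode consists of this bar.
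\end{lemma}

\begin{proof}
Let $G_0\subset T$ be the Stanley--Reisner ideal of the boundary of the cyclic polytope of dimension $2r-2$ with $m=2r+j$ vertices. Any $r-1$ vertices span a face, so $G_0$ vanishes in degrees less than $r$.

Over a field, $T/G_0$ is Gorenstein of codimension $j+2$ with $a$-invariant zero \cite[Section 5.6]{BH}. Its minimal resolution $F$ is thus self-dual, with $F_{j+2}=T(-m)$. For $1\le s\le j+1$, the generators of $F_s$ have degree at least $r+s-1$. By duality they have degree at most $m-(r+j+1-s)=r+s-1$. Over $\bZ_{(\ell)}$ the minimal graded resolution has the same shape, since it reduces modulo $\ell$ to the minimal resolution over $\mathbb F_\ell$.

Setting all variables equal to $1$ turns $F$ into an exact complex $\bar F$, because $G_0$ contains a monomial. The degree $e$ part of $F\otimes_TA[t]$ is the subcomplex of $\bar F$ spanned by the basis elements of degree at most $e$, and $t$ acts by inclusion. This subcomplex has the form $\bar F_{\le s}$, so it has homology only in degree $s$. Each $s$ with $1\le s\le j$ occurs for a single $e$. The value $s=j+1$ occurs for $r+j\le e<m$, and then the homology is $\bar F_{j+2}=A$. For $e\ge m$ there is no homology. Therefore
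$$h_j(G_0)\cong (A[t]/(t^r))(-r-j),\qquad t\,h_{j'}(G_0)=0\quad(j'\ne j).$$
Let $G$ be $G_0$ multiplied by a product of $a-r$ new variables. By \eqref{unreduced}, $h_*(G)$ is the $t$-power torsion of $\Tor_*(G)$. So it is $h_*(G_0)$ with all degrees raised by $a-r$.
\end{proof}

The next lemma adds one bar and keeps the initial degree.

\begin{lemma}\label{glue}
Let $J$ be a monomial ideal of initial degree $c$ which contains $x_1\cdots x_c$ and has barcode $\cB$. Let $\gamma=(j_0,a,b)$ be a $c$-admissible bar such that $b'\le b$ for all $(j',a',b')\in\cB$. Then some monomial ideal $J'$ of initial degree $c$, in more variables, contains $x_1\cdots x_c$ and has barcode $\cB\sqcup\{\gamma\}$.
\end{lemma}

\begin{proof}
Take the ideal $G$ of Lemma~\ref{onebar} for $\gamma$, in new variables $y_1,y_2,\dots$, numbered so that $y_1\cdots y_a\in G$. We work in $T=A[x,y]$ and let $\fn$ be the ideal generated by all the variables. Put
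$$u_i=(y_1\cdots y_i)(x_{i+1}\cdots x_c)(y_{c+1}\cdots y_a)\qquad(0\le i\le c),$$
$$P=(u_0,\dots,u_c),\qquad J'=J+P+G+\fn^b.$$
Note that $u_0\in J$, $u_c\in G$ and $x_iu_i=y_iu_{i-1}$.

\vskip 1mm
\noindent\emph{Step 1. There are decompositions
$$h_j(J+P)=h_j(J)\oplus Q_j,\qquad h_j(G+P)=h_j(G)\oplus Q'_j,$$
where $Q_j$ and $Q'_j$ are killed by $t$ and contain the images of $h_j(P)$.}

Put $J^{(i)}=J+(u_0,\dots,u_i)$, so that $J^{(0)}=J$. The substitution $y_i\mapsto x_i$ is compatible with the map $T\to A[t]$. It sends $u_i$ to $u_{i-1}$ and fixes the generators of $J^{(i-1)}$, in which $y_i$ does not occur. Hence it induces a left inverse of $h_j(J^{(i-1)})\to h_j(J^{(i)})$. The cokernel of this last map embeds in $\Tor_j(J^{(i)}/J^{(i-1)})$. That module is killed by $t$, because $x_i$ kills $J^{(i)}/J^{(i-1)}$.

Let $Q_j$ be the kernel of the composite of these left inverses. It is the direct sum of the successive cokernels, so $tQ_j=0$. The same substitutions carry $P$ into $(u_0)$, and $h_j((u_0))=0$. Thus the image of $h_j(P)$ lies in $Q_j$. For $G+P$, adjoin $u_{c-1},\dots,u_0$ in this order and use the substitutions $x_i\mapsto y_i$.

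\vskip 1mm
\noindent\emph{Step 2. The map $\Tor_s(T/P)\to\Tor_s(T/(G+P))$ is injective for all $s$.}

For $s=0$ both sides are $A[t]/(t^a)$. Since $(u_0,\dots,u_{i-1}):u_i=(x_i)$, the relations $x_iu_i=y_iu_{i-1}$ give a resolution
$$0\lra T(-a-1)^c\lra T(-a)^{c+1}\lra P\lra0.$$
It shows that $\Tor_s(T/P)=0$ for $s\ge2$, and that $\Tor_1(T/P)\subseteq P\otimes_TA[t]$ lives in degree $a$. In this degree, the map $P\otimes_TA[t]\to(G+P)\otimes_TA[t]$ is the inclusion $P_a\subseteq(G+P)_a$.

\vskip 1mm
\noindent\emph{Step 3.} Let $W$ be the complex $T/P\to T/(J+P)\oplus T/(G+P)$, in homological degrees $1$ and $0$. By Step 2, $\Tor_{j+1}(W)$ is the cokernel of $h_j(P)\to h_j(J+P)\oplus h_j(G+P)$. By Step 1,
\begin{equation}\label{additive}
t\Tor_{j+1}(W)\cong t\,h_j(J)\oplus t\,h_j(G)\cong M_j(\cB\sqcup\{\gamma\}).
\end{equation}
Let $Z$ be the cone of the difference map $W\to T/J'$. We have $(J+P)\cap(G+P)=P+JG$, so the homology of $Z$ consists of
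$$H_1(Z)=J'/(J+P+G)\qquad\text{and}\qquad H_2(Z)=(P+JG)/P.$$
The first module lives in degrees $\ge b$. The second lives in degrees $\ge a+c$, and $a+c\ge b+1$ by admissibility. By $(*)$, $\Tor_s(Z)$ lives in degrees $\ge b+s-1$. Hence $\Tor_{j+1}(W)\to h_j(J')$ is bijective in degrees less than $b+j$ and injective in degree $b+j$. It follows that
$$t\Tor_{j+1}(W)\lra t\,h_j(J')$$
is bijective in degrees $\le b+j$. In higher degrees the source vanishes by \eqref{additive} and the choice of $b$. The target vanishes there by $(*)$, since $T/J'$ lives in degrees $\le b-1$.
\end{proof}

\begin{proposition}\label{realize}
Every barcode of $c$-admissible bars is the barcode of a squarefree monomial ideal of initial degree $c$.
\end{proposition}

\begin{proof}
Start from $(x_1\cdots x_c)$, whose barcode is empty. Add the bars by Lemma~\ref{glue}, in nondecreasing order of their last entries, and then polarize.
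\end{proof}

\begin{proof}[Proof of Theorem~\ref{nu}]
Necessity is Lemma~\ref{line}. For a monomial ideal we may extend scalars to $\KK$ and rescale the variables, which replaces every $\xi_i$ by $1$. So the Tor modules of Lemma~\ref{line} are the modules $h_j(J)$ for $A=\KK$, and Proposition~\ref{realize} gives sufficiency.
\end{proof}

\section{From $\nu$-tables to Lyubeznik tables}

By \cite{AV} and \cite[Theorem 4.3]{AY}, the $\nu$-table of a squarefree monomial ideal is, up to reindexing, the Lyubeznik table of its Alexander dual. This is not enough for Theorem~\ref{main}, because there are only finitely many such ideals in $n$ variables. We will replace the $N$ variables by $N$ general elements of $R$. The tools are the Mayer--Vietoris complex, as in \cite{AGZ,Ly07}, and Deligne's shifted filtration \cite[1.3.3]{De}.

\subsection{Labelled complexes}
Let $\cP$ be a finite poset with a strictly increasing function $w:\cP\to\bZ$. A \emph{labelled complex} is a bounded complex $L$ of finite free $A$-modules, with decompositions $L_j=\bigoplus_{S\in\cP}L_{j,S}$ such that
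$$\partial L_{j,S}\subseteq\bigoplus_{S'\le S}L_{j-1,S'}.$$
The labels with $w(S)\le e$ span a subcomplex $L^{\le e}$. We have $L^{\le e}/L^{\le e-1}=\bigoplus_{w(S)=e}L_S$, where $L_S$ is $L_{\bullet,S}$ with the label-preserving part $\bar\partial$ of $\partial$. Define subcomplexes $L(q)$ and their quotients by
$$L(q)_j=\{z\in L_j^{\le q+j}\mid\partial z\in L^{\le q+j-1}\},\qquad L\st q=L(q)/L(q-1).$$
The $L(q)$ form a finite increasing filtration of $L$. Directly from the definition,
\begin{equation}\label{dec}
H_j(L(q))=\operatorname{Im}\bigl(H_j(L^{\le q+j})\lra H_j(L^{\le q+j+1})\bigr).
\end{equation}

The module $L(q)_j$ is the direct sum of the $L_{j,S}$ with $w(S)<q+j$ and of the kernels of $\bar\partial$ on the $L_{j,S}$ with $w(S)=q+j$. These kernels are direct summands, as $A$ is a principal ideal domain. Thus $L(q)$ and $L\st q$ are labelled complexes, and $L(q)_S$ is a canonical truncation of $L_S$. In particular,
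\begin{equation}\label{pure}
H_j(L\st q_S)=0\qquad\text{for } j\ne w(S)-q.
\end{equation}

Now let $R$ be a noetherian $A$-algebra with minimal injective resolution $E$. Let $\fa_S$, for $S\in\cP$, be ideals of $R$ with $\fa_{S'}\subseteq\fa_S$ whenever $S'\le S$. Place $L_j$ in cohomological degree $-j$ and put
$$\Phi(L)=\bigoplus_{j,S}L_{j,S}\otimes_A\Gamma_{\fa_S}(E)\ \subseteq\ L\otimes_AE.$$
This is a bounded below complex of injective $R$-modules, and $\Phi(L(q))/\Phi(L(q-1))=\Phi(L\st q)$. For a prime $\fp$, let $L[\fp]\subseteq L$ be the subcomplex spanned by the labels with $\fa_S\subseteq\fp$. Then
\begin{equation}\label{socle}
\Hom_{R_\fp}(\kk(\fp),\Phi(L)_\fp)=L[\fp]\otimes_A\Hom_{R_\fp}(\kk(\fp),E_\fp),
\end{equation}
and the last factor is $\Ext^*_{R_\fp}(\kk(\fp),R_\fp)$ with zero differential.

\begin{lemma}\label{transfer}
\begin{itemize}
\item[i)] Let $I$ be an ideal and $L\to A$ an augmentation. Suppose that $L[\fp]\to A$ is a quasi-isomorphism for $\fp\supseteq I$, and that $L[\fp]=0$ for the other primes. Then $\Phi(L)\to\Gamma_I(E)$ is a quasi-isomorphism.
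\item[ii)] If $H^e_{\fa_S}(R)=0$ for all $S$ and $e>w(S)$, then $\Phi(L\st q)$ has no cohomology above degree $q$. If $H^e_{\fa_S}(R)=0$ for all $S$ and $e\ne w(S)$, and each $H^{w(S)}_{\fa_S}(R)$ is flat over $A$, then it has cohomology only in degree $q$.
\item[iii)] Suppose that each $\Phi(L\st q)$ has cohomology only in degree $q$. Then $\Phi(L(q))\simeq\tau_{\le q}\Phi(L)$, by quasi-isomorphisms compatible with the inclusions as $q$ varies.
\end{itemize}
\end{lemma}

\begin{proof}
i) Each term of $E$ is a direct sum of injective hulls $E(R/\fp)$. For one such summand, the corresponding row of the double complex is $L[\fp]\otimes_AE(R/\fp)$, which resolves $\Gamma_I(E(R/\fp))$.

ii) Filter by $w$. The quotients are direct sums of the complexes $L\st q_S\otimes_A\Gamma_{\fa_S}(E)$, and both assertions hold for these by \eqref{pure}.

iii) The complex $\Phi(L(q))$ has cohomology in degrees $\le q$, and $\Phi(L)/\Phi(L(q))$ in degrees $>q$. So the inclusions $\Phi(L(q))\supseteq\tau_{\le q}\Phi(L(q))\subseteq\tau_{\le q}\Phi(L)$ are quasi-isomorphisms.
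\end{proof}

\subsection{Realization in a given regular local ring}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm ii)}$\Rightarrow${\rm i)}]
Let $R$ be any regular local ring of dimension $n$, and put $c=n-d$. If $c=0$, take $I=0$. Assume that $c\ge1$. Let $A$ be the prime field if $R$ contains a field, and $\bZ_{(\ell)}$ if $R$ has mixed characteristic $(0,\ell)$.

To each summand $\eps_{p,i}+\eps_{p+r,i+r-1}$ of $\Lambda-\eps_{d,d}$ attach the bar
$$(j,a,b)=(i-p-1,\ n-i-r+1,\ n-i).$$
It is $c$-admissible, and $b+j+1=n-p\le n$. Call the resulting barcode $\cB$, and let $v_{j,q}$ be the entry of the table \eqref{nutable} in column $j$ and row $q$. By construction,
\begin{equation}\label{range}
\Lambda=\sum_{j,q}v_{j,q}\,\eps_{n-q-j,\,n-q},\qquad\text{and}\qquad v_{j,q}=0\ \text{ if } j+q>n.
\end{equation}

Let $J\subset A[x_1,\dots,x_N]$ be given by Proposition~\ref{realize}, and let $S_1,\dots,S_m$ be the supports of its generators. Let $\cP$ be the set of subsets of $\{1,\dots,N\}$, with $w(S)=|S|$. Let $K$ be the chain complex of the simplex with vertices $1,\dots,m$, where a nonempty face $\sigma$ has the label $\bigcup_{i\in\sigma}S_i$. Then $K^{\le e}$ is the degree $e$ part of the Taylor resolution of $J$ tensored with $A[t]$. So \eqref{dec} gives
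$$H_j(K(q))=[t\Tor_j(J)]_{q+j+1},$$
and the inclusion $K(q-1)\subseteq K(q)$ induces multiplication by $t$.

By \eqref{unreduced}, this module is free. It has one basis element for each bar $(j,a,b)$ with $a\le q<b$, and one more if $j=0$ and $q\ge c$. Multiplication by $t$ sends a basis element to the next one on the same bar, or to zero where the bar ends. The extra element is never sent to zero. The long exact sequence now shows that $H_j(K\st q)$ is free of rank $v_{j,q}$.

By prime avoidance, choose $f_1,\dots,f_N\in\fM$ such that any $n$ or fewer of them are part of a system of parameters. In mixed characteristic, require this of the list $\ell,f_1,\dots,f_N$. Put
$$\fa_S=(f_i\mid i\in S),\qquad I=\fa_{S_1}\cap\dots\cap\fa_{S_m}.$$
The height of $I$ is $c$. The complex $K[\fp]$ is the chain complex of the simplex on $\{i\mid\fa_{S_i}\subseteq\fp\}$. So $\Phi(K)\simeq\RG_I(R)$ by Lemma~\ref{transfer} i). By \eqref{socle},
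\begin{equation}\label{ext}
\dim_\kk\Ext^e_R(\kk,\Phi(K\st q))=\dim_\kk H_{n-e}(K\st q\otimes_A\kk)=v_{n-e,q}.
\end{equation}

We claim that $\Phi(K\st q)$ has cohomology only in degree $q$. If $|S|<n$, the only nonzero local cohomology module of $R$ with support in $\fa_S$ is
$$H^{|S|}_{\fa_S}(R)=\varinjlim_s R/(f_i^s\mid i\in S).$$
It is torsion-free, and hence flat, over $A$. If $|S|\ge n$, then $\fa_S$ is $\fM$-primary. Apply Lemma~\ref{transfer} ii) to $R$, and to $R_\fp$ for $\fp\ne\fM$. We find that $H^e(\Phi(K\st q))$ is zero for $e>q$ and is supported at $\fM$ for $e<q$. Suppose that the lowest nonzero cohomology module had degree $e<q$. Its socle is nonzero and equals $\Ext_R^e(\kk,\Phi(K\st q))$. Since $(n-e)+q>n$, this contradicts \eqref{range} and \eqref{ext}, and the claim follows.

Lemma~\ref{transfer} iii) now gives $\Phi(K\st q)\simeq H^q_I(R)[-q]$. By \eqref{ext} we have $\lambda_{p,n-q}(R/I)=v_{n-p-q,q}$, and so $\Lambda(R/I)=\Lambda$ by \eqref{range}.
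\end{proof}

\begin{remark}\label{ranks}
The proof identifies $\Ext^{n-j}_R(\kk,\tau_{\le q}\RG_I(R))$ with $H_j(K(q))\otimes_A\kk$, compatibly with $q$. So it realizes the prescribed differentials as well as the table: each bar of length $r$ contributes one to the rank of $d_r$ in \eqref{ss}. If $R=\kk[\![x_1,\dots,x_N]\!]$, we can take $f_i=x_i$, and then $I$ is the Alexander dual of $J$.
\end{remark}

\section{The spectral sequence is a local topological invariant}

We first fix a setting which includes those of \cite{AY} and \cite{SY}. Let $X$ be a finite regular CW complex. Let $\cF$ be its poset of cells, including the empty cell, and put $\rk F=\dim F+1$. As before, $A$ is a field or $\bZ_{(\ell)}$, and $R$ is a noetherian $A$-algebra.

\begin{definition}\label{arr}
An \emph{arrangement of type $X$} in $R$ consists of an integer $n$ and ideals $\fa_F$, for $F\in\cF$, with intersection $I$, such that:
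\begin{itemize}
\item[i)] $F\le G$ implies $\fa_F\supseteq\fa_G$, and for each prime $\fp\supseteq I$ there is a smallest cell $F(\fp)$ whose ideal is contained in $\fp$.
\item[ii)] $H^e_{\fa_F}(R)$ is zero for $e\ne n-\rk F$, and is flat over $A$ for $e=n-\rk F$.
\end{itemize}
\end{definition}

\begin{example}\label{examples}
(1) Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$. Let $f_1,\dots,f_n\in R$ be such that every subsequence is regular. If $A=\bZ_{(\ell)}$, assume that every subsequence followed by $\ell$ is regular. Then the ideals $\fa_F=(f_i\mid i\notin F)$ form an arrangement of type $|\Delta|$, with $F(\fp)=\{i\mid f_i\notin\fp\}$.

(2) Let $R$ be any normal simplicial semigroup ring over a field. It is Cohen--Macaulay, so (1) applies to monomials $f_1,\dots,f_n$ on the extremal rays. The radical of $I$ is the monomial ideal $I_\Delta$ of \cite[Section 5]{AY}.

(3) Let $\cF$ be a simplicial poset. Put $R=\kk[t_F\mid F\ne\emptyset]$, $n=\dim R$ and $t_\emptyset=1$. The face ring of $\cF$ is defined by the ideal $I_\cF$ generated by the elements $t_Ft_G-t_{F\wedge G}\sum_Ht_H$. Here $H$ runs over the minimal upper bounds of $F$ and $G$, and the second term is zero if there are none. Put $\fa_F=I_\cF+(t_G\mid G\not\le F)$. Then $R/\fa_F$ is a polynomial ring in $\rk F$ variables (see \cite{SY}). So $\fa_F$ is locally a complete intersection, and ii) holds. Given $\fp\supseteq I_\cF$, choose $F$ maximal with $t_F\notin\fp$. The relations force $t_G\in\fp$ for $G\not\le F$. This gives i), with $F(\fp)=F$, and shows that $I=\sqrt{I_\cF}$.
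\end{example}

Let $Y$ be the open cone over $X$, with vertex $o$, and let $Y_F\subseteq Y$ be the cone over the closed cell $F$. Thus $Y_\emptyset=\{o\}$, and every other $Y_F$ is a closed half-space of dimension $\rk F$. Each $y\in Y$ lies in a smallest $Y_F$, whose cell we denote by $F(y)$.

Let $\cD_Y$ be Verdier's dualizing complex with coefficients in $A$ (see \cite[Chapter III]{KS}). The sheaves $\cH_i=\cH^{-i}(\cD_Y)$ are the local homology sheaves of $Y$. For a field $\kappa$ over $A$, the complexes $\RG_{\{y\}}(\tau_{\le q}\cD_Y)\Lot_A\kappa$ define a spectral sequence with
$$Z_2^{s,-i}(Y,y;\kappa)=H^s\bigl(\RG_{\{y\}}(\cH_i)\Lot_A\kappa\bigr).$$
This is a local form of Zeeman's spectral sequence \cite{Ze}. For fixed coefficients it depends only on the topological germ $(Y,y)$. Local homology sheaves also underlie the proofs in \cite{AY,SY}.

\begin{theorem}\label{topological}
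Consider an arrangement of type $X$ in $R$. Let $\fp\supseteq I$ be a prime and $y\in Y$ a point with $F(y)=F(\fp)$. Then the spectral sequence
$$E_2^{p,q}=\Ext^p_{R_\fp}(\kk(\fp),H^q_I(R)_\fp)\Longrightarrow\Ext^{p+q}_{R_\fp}(\kk(\fp),R_\fp)$$
satisfies, for all $r\ge2$ and compatibly with the differentials,
$$E_r^{p,n-i}\cong\bigoplus_sZ_r^{s,-i}(Y,y;\kk(\fp))\otimes_{\kk(\fp)}\Ext_{R_\fp}^{p+n-s}(\kk(\fp),R_\fp).$$
So, for given $R_\fp$ and $n$, it depends only on the homeomorphism class of the germ $(Y,y)$. In particular, if $A$ is a field, the Bass numbers are
$$\mu^p(\fp,H^{n-i}_I(R))=\sum_s\dim_AH^s_{\{y\}}(Y;\cH_i)\cdot\mu^{p+n-s}(\fp,R).$$
\end{theorem}

\begin{proof}
We compute both spectral sequences from one labelled complex. Let $\cP$ be the opposite poset of $\cF$, with $w(F)=n-\rk F$. Let $K$ be the chain complex of the order complex of $\cF$, where the chain $F_0<\dots<F_j$ has the label $F_0$.

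For a prime $\fq\supseteq I$, the complex $K[\fq]$ comes from the poset $\cF_{\ge F(\fq)}$, whose order complex is a cone. For the other primes it is zero. So all three parts of Lemma~\ref{transfer} apply, and $\Phi(K(q))\simeq\tau_{\le q}\RG_I(R)$ compatibly with $q$. By \eqref{socle}, $E_r$ is the spectral sequence of the filtered complex
\begin{equation}\label{algside}
K(q)[\fp]\otimes_A\Ext^*_{R_\fp}(\kk(\fp),R_\fp),\qquad q\in\bZ.
\end{equation}

Now represent $\cD_Y$ by a bounded below complex $\cD$ of injective sheaves. Let $\cD_F\subseteq\cD$ be the subcomplex of sections supported in $Y_F$. For a labelled complex $L$ put
$$\Psi(L)=\bigoplus_{j,F}L_{j,F}\otimes_A\cD_F\ \subseteq\ L\otimes_A\cD.$$
This is a complex of injective sheaves. We have $\Psi(K)=\mathcal{H}om(\mathcal C,\cD)$, where $\mathcal C^j$ is the direct sum, over the chains $F_0<\dots<F_j$, of the constant sheaves $A_{Y_{F_0}}$. The stalk of $\mathcal C$ at a point $z$ is the cochain complex of the order complex of $\cF_{\ge F(z)}$. Hence $\mathcal C$ resolves $A_Y$, and $\Psi(K)\to\cD$ is a quasi-isomorphism.

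The complex $\cD_F$ is the direct image of the dualizing complex of $Y_F$, which is a manifold with boundary. So its only nonzero cohomology sheaf is in degree $-\rk F=w(F)-n$, and has stalks $A$ or $0$. The proofs of Lemma~\ref{transfer} ii) and iii) therefore apply to $\Psi$, with degrees shifted by $n$. They give $\Psi(K(q))\simeq\tau_{\le q-n}\cD_Y$, compatibly with $q$.

Finally, $y\in Y_F$ if and only if $F\ge F(y)$, that is, if and only if $\fa_F\subseteq\fp$. Moreover $\Gamma_{\{y\}}(\cD)\simeq A$, since it is the dualizing complex of a point. Hence
$$\RG_{\{y\}}(\tau_{\le q-n}\cD_Y)\simeq\Gamma_{\{y\}}\Psi(K(q))=K(q)[\fp]\otimes_A\Gamma_{\{y\}}(\cD)\simeq K(q)[\fp],$$
compatibly with $q$. Comparison with \eqref{algside} proves the theorem.
\end{proof}

In the situations of \cite[Theorem 5.3]{AY} and \cite{SY}, the ring $R$ is Gorenstein of dimension $n$, the prime is the graded maximal ideal, and $y=o$. The last formula then reads
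$$\lambda_{p,i}(R/I)=\dim_\kk H^p_{\{o\}}(Y;\cH_i)$$
for all $p$ and $i$, and both invariance theorems follow. Example~\ref{examples} (2) removes the Gorenstein hypothesis of \cite{AY}. For semigroup rings which are not simplicial, Bass numbers can be infinite \cite{HM}.

\begin{example}
The spectral sequence is a strictly finer invariant than the Lyubeznik table. The barcodes $\{(0,4,6),(0,5,7)\}$ and $\{(0,4,7),(0,5,6)\}$ consist of $4$-admissible bars and give the same table \eqref{nutable}. Realize both in the same large number of variables and pass to the Alexander duals. By Remark~\ref{ranks}, the two Stanley--Reisner rings have the same Lyubeznik table. However, only $d_3$ is nonzero for the first, while $d_2$ and $d_4$ are nonzero for the second. So the two simplicial complexes are not homeomorphic.
\end{example}

The height of $I_\Delta$ is not a topological invariant, but Theorems~\ref{degeneration} and \ref{topological} bound it from below by one.

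\begin{corollary}
Let $X$ be a compact polyhedron of dimension $d-1$, with open cone $Y$, and let $A=\kk$ be a field. If $d_r\ne0$ on $Z_r(Y,o;\kk)$, then every triangulation of $X$ has at least $d+r$ vertices. For all $d\ge r\ge2$ this bound is attained by some $X$.
\end{corollary}

\begin{proof}
If a triangulation $\Delta$ has $n$ vertices, then $I_\Delta\subset\kk[\![x_1,\dots,x_n]\!]$ has height $n-d$. By Theorem~\ref{topological}, $d_r\ne0$ in \eqref{ss}. So $r\le n-d$ by Theorem~\ref{degeneration}.

For equality, take the ideal $G_0$ in the proof of Lemma~\ref{onebar}, with $j=d-r$. It has $d+r$ variables and initial degree $r$, and its barcode is a single bar of length $r$. By Remark~\ref{ranks}, its Alexander dual defines a complex of dimension $d-1$ with $d_r\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} J.~\`Alvarez Montaner, R.~Garc\'ia L\'opez and S.~Zarzuela, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. \textbf{174} (2003).

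\bibitem{AV} J.~\`Alvarez Montaner and A.~Vahidi, \emph{Lyubeznik numbers of monomial ideals}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{AY} J.~\`Alvarez Montaner and K.~Yanagawa, \emph{Lyubeznik numbers of local rings and linear strands of graded ideals}, Nagoya Math. J. \textbf{231} (2018); arXiv:1409.6486.

\bibitem{AYa} J.~\`Alvarez Montaner and S.~Yassemi, \emph{Lyubeznik tables of $S_r$ and $CM_r$ rings}, arXiv:2407.20129.

\bibitem{An} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018).

\bibitem{AIN} L.~L.~Avramov, S.~B.~Iyengar and A.~Neeman, \emph{Big Cohen--Macaulay modules, morphisms of perfect complexes, and intersection theorems in local algebra}, Doc. Math. \textbf{23} (2018).

\bibitem{Ba} M.~Batavia, \emph{Vanishing of local cohomology in unramified mixed characteristic}, arXiv:2602.22191.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

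\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem{Fa} G.~Faltings, \emph{\"Uber lokale Kohomologiegruppen hoher Ordnung}, J. Reine Angew. Math. \textbf{313} (1980).

\bibitem{GS} R.~Garc\'ia L\'opez and C.~Sabbah, \emph{Topological computation of local cohomology multiplicities}, Collect. Math. \textbf{49} (1998).

\bibitem{HSW} K.~He, F.~Suwayyid and G.-W.~Wei, \emph{Persistent Bass and Lyubeznik numbers of Stanley--Reisner rings}, arXiv:2611.26813.

\bibitem{HM} D.~Helm and E.~Miller, \emph{Bass numbers of semigroup-graded local cohomology}, Pacific J. Math. \textbf{209} (2003).

\bibitem{Ho} M.~Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. Math. \textbf{24}, Amer. Math. Soc., 1975.

\bibitem{HS} C.~Huneke and R.~Y.~Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. \textbf{339} (1993).

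\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Kaw} K.-I.~Kawasaki, \emph{On the Lyubeznik number of local cohomology modules}, Bull. Nara Univ. Ed. Natur. Sci. \textbf{49} (2000).

\bibitem{Ly93} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993).

\bibitem{Ly00a} G.~Lyubeznik, \emph{Injective dimension of $D$-modules: a characteristic-free approach}, J. Pure Appl. Algebra \textbf{149} (2000).

\bibitem{Ly00b} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra \textbf{28} (2000).

\bibitem{Ly07} G.~Lyubeznik, \emph{On some local cohomology modules}, Adv. Math. \textbf{213} (2007).

\bibitem{Ma} L.~Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

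\bibitem{NW} L.~N\'u\~nez-Betancourt and E.~E.~Witt, \emph{Lyubeznik numbers in mixed characteristic}, Math. Res. Lett. \textbf{20} (2013).

\bibitem{RWZ} T.~Reichelt, U.~Walther and W.~Zhang, \emph{On Lyubeznik type invariants}, Topology Appl. \textbf{313} (2022).

\bibitem{SY} K.~Shibata and K.~Yanagawa, \emph{Lyubeznik numbers of the face rings of simplicial posets}, arXiv:2610.38478.

\bibitem{TH} N.~Terai and T.~Hibi, \emph{Computation of Betti numbers of monomial ideals associated with cyclic polytopes}, Discrete Comput. Geom. \textbf{15} (1996).

\bibitem{Wa} U.~Walther, \emph{On the Lyubeznik numbers of a local ring}, Proc. Amer. Math. Soc. \textbf{129} (2001).

\bibitem{Ze} E.~C.~Zeeman, \emph{Dihomology III. A generalization of the Poincar\'e duality for manifolds}, Proc. London Math. Soc. (3) \textbf{13} (1963).

\bibitem{ZC} A.~Zomorodian and G.~Carlsson, \emph{Computing persistent homology}, Discrete Comput. Geom. \textbf{33} (2005).

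\end{thebibliography}

\end{document}
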